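# Boundary Schauder estimates for the Monge–Ampère equation on non-convex domains, with integral conditions on the right-hand side

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen Savin's pointwise boundary $C^{2,\alpha}$ theorem for $\det D^2u=f$ in three ways. The domain need not be convex. The function $f$ need only be Hölder continuous in the $L^s$ mean, for some $s>n/2$. Hölder conditions may be replaced by integral Dini conditions, which give a second-order expansion. As an application we solve the Guan–Spruck Dirichlet problem in $C^{2,\alpha}(\overline\Omega)$ on non-convex domains, for $f\in C^\alpha$ and $C^3$ boundary data. The main tool is a short new proof of the boundary localization theorem, which uses neither convexity of the domain nor compactness.

## 1. Introduction

### Known results

Consider the Dirichlet problem
$$\det D^2u=f>0\ \text{ in }\Omega\subset\mathbb R^n,\qquad u=\varphi\ \text{ on }\partial\Omega,\qquad n\ge2. \tag{1.1}$$

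On uniformly convex domains with smooth data, (1.1) has a smooth solution [CNS]. Trudinger and Wang [TW] proved $u\in C^{2,\alpha}(\overline\Omega)$ when $\Omega$ is uniformly convex, $\partial\Omega,\varphi\in C^3$ and $f\in C^\alpha$. They noted that $D^2u$ is continuous if $f$ is Dini continuous. The $C^3$ assumption cannot be weakened to $C^{2,1}$ [W].

The best pointwise result is due to Savin [S, Theorems 1.1 and 7.1]. It assumes that $\Omega$ is convex, that $f$ is bounded between positive constants, that $f\in C^\alpha(x_0)$ and $\partial\Omega,\varphi\in C^{2,\alpha}(x_0)$, and that $\varphi$ separates quadratically from the tangent plane of $u$ at $x_0$. It concludes that $u\in C^{2,\alpha}(x_0)$.

Later work treats degenerate right-hand sides [LS1], convex polygons and polytopes [LS2, HS], and cost-generated equations on uniformly $c$-convex domains [JLLS]. All of it assumes convexity, or $c$-convexity, of the domain. On non-convex domains, Guan and Spruck [GS] and Guan [G] solved (1.1) when a subsolution exists. Their method differentiates the equation and requires smooth data. To my knowledge, no boundary $C^{2,\alpha}$ estimate with $f\in C^\alpha$ was known on such domains.

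### New results

Write $x=(x',x_n)$. Let $\Omega$ be any open set, and put
$$\Omega_r=\Omega\cap B_r,\qquad F=\overline\Omega\cap\overline B_1,\qquad \Gamma=\partial\Omega\cap\overline B_1 .$$
Fix $K\ge2$. Our hypotheses are the following.

* **(H1)** The *inner ball* $\{x_n>K|x|^2\}$ is contained in $\Omega$, and the *outer ball* $\{x_n<-K|x|^2\}$ is disjoint from $\Omega$.
* **(H2)** $u\in C(F)$ is the restriction of a convex function on the convex hull of $F$. It solves $\det D^2u=f$ in $\Omega_1$ in the Alexandrov sense, with $K^{-1}\le f\le K$.
* **(H3)** $0\le u\le K$, $\;u(te_n)=o(t)$ as $t\downarrow0$, and $K^{-1}|x|^2\le u\le K|x|^2$ on $\Gamma$.

Condition (H3) is Savin's. The supporting plane at $0$ with the largest normal slope is $x_{n+1}=0$, and the boundary values separate from it quadratically.

Given $f_0\in[K^{-1},K]$ and a quadratic form $p(x')$, set for $0<r\le1$
$$\omega_q(r)=\Big(r^{-n}\int_{\Omega_r}|f-f_0|^q\Big)^{1/q},\qquad \omega_\partial(r)=r^{-2}\sup_{\Gamma\cap B_r}|u-p(x')| .$$

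**Theorem 1.** *Assume (H1)–(H3). Let $0<\alpha<1$ and $n/2<s<\infty$, and suppose $\omega_s(r)+\omega_\partial(r)\le Mr^\alpha$ for $0<r\le1$. Then there is a positive definite quadratic form $P$, with $\det D^2P=f_0$ and $\|D^2P\|\le C$, such that*
$$|u-P|\le C|x|^{2+\alpha}\quad\text{in }\Omega_1,\qquad C=C(n,K,M,\alpha,s).$$

After a dilation, Savin's theorem and its quantitative version are the case where $\Omega$ is convex and $|f-f_0|\le M|x|^\alpha$. Theorem 1 follows from the next result with $q=1$ and $\gamma>\alpha$.

**Theorem 2.** *Assume (H1)–(H3), and suppose that for some $q\in[1,n]$*
$$\int_0^1\Big(\omega_q(t)\big(\log\tfrac et\big)^{\frac nq-1}+\omega_\partial(t)\Big)\frac{dt}t\le I<\infty. \tag{1.2}$$
*Then $u=P+o(|x|^2)$ for a positive definite quadratic form $P$ with $\det D^2P=f_0$, $P(x',0)=p(x')$ and $\|D^2P\|\le C$. More precisely, fix $0<\gamma<1$ and put*
$$\Psi_s(r)=r^\gamma+\int_0^1\min\{1,(r/t)^\gamma\}\,\big(\omega_s(t)+\omega_\partial(t)\big)\frac{dt}t .$$
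*For $0<r\le1$ and $n/2<s<\infty$,*
$$r^{-n-2}\int_{\Omega_r}|u-P|\le C\Psi_1(r),\qquad r^{-2}\sup_{\Omega_r}|u-P|\le C\min\{\Psi_s(r),\Psi_1(r)^{1/n}\}. \tag{1.3}$$
*The constant $C$ depends only on $n,K,q,I,\gamma,s$.*

For $q=n$, (1.2) is a plain Dini condition in the $L^n$ mean.

In the next theorem, curvatures are signed so that a ball has positive curvature. "Pointwise $C^3$" means having a third-order Taylor expansion in a boundary chart.

**Theorem 3.** *Let $0<\alpha<1$, and let $\Omega$ be a bounded domain, not necessarily convex. Suppose $\partial\Omega,\varphi\in C^{2,\alpha}$ and $0<f\in C^\alpha(\overline\Omega)$. Suppose also that $\partial\Omega$ and $\varphi$ are pointwise $C^3$ at each boundary point where some principal curvature is positive. Then (1.1) has a locally convex solution $u\in C^{2,\alpha}(\overline\Omega)$ if and only if there is a locally convex $\underline u\in C^2(\overline\Omega)$ with*
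$$\det D^2\underline u\ge f\ \text{ in }\Omega,\qquad \underline u=\varphi\ \text{ on }\partial\Omega .$$
*This solution is unique.*

Theorems 1 and 2 cannot be obtained simply by restricting $u$ to the inner ball, because nothing is assumed about $u$ on the boundary of that ball. They rest on the following extension of Savin's localization theorem [S, Theorem 3.1]. Put
$$S_h=\{x\in F:u(x)\le h\},\qquad A_\nu x=(x'-\nu x_n,x_n)\quad(\nu\in\mathbb R^{n-1}).$$

**Theorem 4.** *Assume (H1)–(H3). There are $c,C>0$ depending only on $n,K$, and vectors $\nu_h$ for $0<h\le c$, such that*
$$F\cap A_{\nu_h}^{-1}B_{c\sqrt h}\subset S_h\subset A_{\nu_h}^{-1}B_{C\sqrt h},$$
$$|\nu_h|\le C|\log h|,\qquad |\nu_h-\nu_{h'}|\le C(1+|\log(h/h')|).$$

Section 6 gives three counterexamples. The inner ball cannot be replaced by a $C^{1,\beta}$ condition with $\beta<1$. Theorem 1 fails for $s<n/2$. For $n=2$, the power of the logarithm in (1.2) cannot be lowered.

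**Sources of ideas.** For convex domains, the volume bounds of Lemma 2.2 are due to [TW, S]. The barrier in Lemma 2.4 is modelled on one in [S, §5]. Here it propagates a wedge condition from scale to scale, which replaces Savin's induction over degenerate limit problems. In Section 3, the linearization of the transport identity follows an idea of Goldman and Otto [GO]. The iteration is of the Campanato–Caffarelli type. For related sup-norm stability estimates with exponent $2/n$, see [JTX].

The only result we use from [S] is the following.

**Theorem A** [S, Theorem 6.4]. *Let $D$ be convex, with $B_k^+\subset D\subset B_{1/k}^+$. Let $U$ be convex with $\det D^2U=1$ in $D$. Suppose $U=|x'|^2/2$ on $\{x_n=0,\ |x'|^2\le2\}\subset\partial D$, and $U=1$ on the rest of $\partial D$. Then $\|U\|_{C^{3,1}(B_c^+)}\le1/c$, with $c=c(n,k)>0$.*

## 2. Localization

In this section $c,C$ depend only on $n,K$. We use two standard facts (see [F]).

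* **(V)** If $Q\subset\Omega_1$ is open and convex, $\ell$ is affine, and $0\le u-\ell\le\eta$ in $Q$, then $|Q|\le C\eta^{n/2}$.
* **(C)** Let $O\subset\Omega_1$ be open, and let $w$ be a convex quadratic polynomial with $\det D^2w>K$. If $w\le u$ on $\partial O$, then $w\le u$ in $O$.

Put $H_0=4K^2$ and, for $0<h\le H_0$,
$$\Sigma_h=\operatorname{conv}(S_h\cup-S_h),\qquad d(h)=\max_{S_h}x_n,\qquad O_h=\{x\in\Omega_1:u<h\}.$$

By (H1) and (H3),
$$|x_n|\le K|x|^2\le K^2u\quad\text{on }\Gamma. \tag{2.1}$$
If $x\in F$ and $x_n<0$, then $tx$ lies in the outer ball for small $t>0$. Hence $tx\in\Gamma$ for some $t\in(0,1]$, and $t|x_n|\le K^2u(tx)\le K^2tu(x)$. Thus
$$x_n\ge-K^2u\quad\text{on }F. \tag{2.2}$$

A point $x$ of the inner ball near $0$ lies on a vertical segment from a point $y\in\Gamma$, with $|y_n|\le2K|x'|^2$, to the point $(x',\frac1{2K})\in\Omega$. Convexity gives $u(x)\le C(|x'|^2+x_n)\le Cx_n$. So $S_h$ contains the part of the inner ball where $x_n\le c_0h$, for some $c_0=c_0(n,K)\in(0,1)$. Decreasing $c_0$ and taking differences of such points, we get
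$$c_0he_n\in S_h,\qquad \{|x'|\le c\sqrt h,\ |x_n|\le ch\}\subset\Sigma_h\qquad(h\le H_0). \tag{2.3}$$

The first lemma extends (V) to convex hulls that may leave $\Omega$.

**Lemma 2.1.** *Let $Z\subset S_h$ be compact, with $0\in Z$ and $\max_Zx_n\ge c_1h$, where $0<c_1\le1$. Let $\ell$ be affine, with $u\ge\ell$ on $F$ and $u\le\ell+\eta$ on $Z$. Then $|\operatorname{conv}(Z\cup-Z)|\le C(n,K,c_1)\,\eta^{n/2}$.*

*Proof.* Let $T=\operatorname{conv}Z$. On $T\cap F$ we have $u\le h$ and $0\le u-\ell\le\eta$. Also $|\operatorname{conv}(Z\cup-Z)|\le|T-T|\le C|T|$. By (V), it suffices to find a homothetic copy $Q\subset T\cap\Omega$ of $T$ whose ratio is bounded below. Let $X\in Z$ have maximal norm $R$.

If $R>2\sqrt{Kh}$, take $Q=\frac34X+\frac14T$. On $Q$ we have $|x|\ge R/2>\sqrt{Kh}$, whereas $|x|^2\le Kh$ on $T\cap\Gamma$. So the connected set $Q$ misses $\partial\Omega$. Since it contains $X\in\overline\Omega$, it lies in $\Omega$.

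If $R\le2\sqrt{Kh}$, choose $Y\in Z$ with $Y_n\ge c_1h$. Take $Q=\kappa Y+\kappa^2T\subset T$ with $\kappa=c_1/(18K^2)$. By (2.2), on $Q$ we have
$$x_n\ge\kappa c_1h-\kappa^2K^2h>16K^2\kappa^2h\ge K|x|^2 .$$
So $Q$ lies in the inner ball. ∎

By John's lemma there is a positive definite quadratic form $Q_h$ with $\{Q_h\le1/n\}\subset\Sigma_h\subset\{Q_h\le1\}$. By (2.3) and (2.1),
$$hQ_h\le C(|x'|^2+x_n^2/h)\le Cu\quad\text{on }\Gamma\cap S_h.$$
If $S_h\subset B_1$, then $\partial O_h\subset(\Gamma\cap S_h)\cup\{u=h\}$. In that case, for a fixed small $c_2>0$, the function $w_h=c_2hQ_h$ satisfies
$$w_h\le u/4\ \text{ on }\partial O_h,\qquad \det D^2w_h\ge ch^n|\Sigma_h|^{-2}. \tag{2.4}$$

**Lemma 2.2.** *For $0<h\le H_0$ we have $ch^{n/2}\le|\Sigma_h|\le Ch^{n/2}$ and $d(h)\le C\sqrt h$.*

*Proof.* The upper volume bound is Lemma 2.1 with $Z=S_h$ and $\ell=0$. By (2.3), $|\Sigma_h|\ge ch^{(n-1)/2}d(h)$, which gives the bound on $d(h)$.

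If $S_h$ meets $\partial B_1$, then $\Sigma_h$ contains a unit vector and the cylinder in (2.3). Hence $|\Sigma_h|\ge ch^{n/2}$.

Otherwise (2.4) holds. By (2.1), for small $a>0$ we have $w_h+ax_n\le u$ on $\partial O_h$. If $\det D^2w_h>K$, then (C) gives $u\ge ax_n$ in $O_h$, contradicting $u(te_n)=o(t)$. So $\det D^2w_h\le K$, which gives the lower bound. ∎

**Lemma 2.3.** *For every $\sigma>0$ there is $h(\sigma)>0$, depending only on $\sigma,n,K$, such that $K^2h\le\sigma d(h)$ and $S_h\subset B_1$ for $h\le h(\sigma)$.*

*Proof.* For $0<a\le H_0$ let $\beta(a)=\max_F(ax_n-u)$. This function is convex, and $0<\beta(a)\le H_0$ by (H3). Evaluating at $e_n/(2K)$ gives $\beta(H_0)\ge K$.

Fix $a$, put $\eta=\beta(a)$, and let $X$ be a maximizer, so that $aX_n=\eta+u(X)$. Apply Lemma 2.1 with
$$Z=S_\eta\cup\{X\},\qquad h=aX_n,\qquad \ell=ax_n-\eta,\qquad c_1=1/H_0 .$$
By (2.2), $u-\ell\le C\eta$ on $Z$. Therefore
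$$|\operatorname{conv}(\Sigma_\eta\cup\{X\})|\le C\eta^{n/2}. \tag{2.5}$$

On $S_\eta$ we have $-K^2\eta\le x_n\le2\eta/a$, so $|x_n|\le C\eta/a$ on $\Sigma_\eta$. The largest horizontal slice of a symmetric convex body is the central one. By Lemma 2.2, the slice $\Sigma_\eta\cap\{x_n=0\}$ therefore has area at least $ca\eta^{n/2-1}$. Now (2.5) gives $X_n\le C\eta/a$.

Since $\beta'(a)=X_n$ for almost every $a$, we have $\beta'\le C\beta/a$. Integrating from $a$ to $H_0$ gives
$$\beta(a)\ge ca^C. \tag{2.6}$$

Next let $a\le K^{-2}$. For $0<t\le1$ we have $u(tX)<atX_n$, so $tX\notin\Gamma$ by (2.1). Thus the segment $(0,X]$ lies in $\Omega$. If $h\le\beta(a)$, the point $tX$ with $t=h/(aX_n)\le1$ belongs to $S_h$. So $d(h)\ge h/a$. Together with (2.6), this proves the first assertion.

Finally, suppose $h$ is small and $Y\in S_{h^2}\cap\partial B_1$. Then $|Y_n|\le Ch$ by (2.2) and Lemma 2.2. Hence $|Y'|\ge1/2$, and $(Y',0)\in C\Sigma_h$ by (2.3). The central slice of $\Sigma_h$ then has area at least $ch^{(n-2)/2}$. Lemma 2.2 gives $d(h)\le Ch$, which contradicts the first assertion for small $h$. ∎

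The next lemma improves a lower bound for a linear function on passing to a lower section.

**Lemma 2.4.** *There are $\varepsilon\in(0,1)$ and $C_*$, depending only on $n,K$, with the following property. Suppose $h\le1$ and $S_h\subset B_1$. Let $\zeta=e\cdot x'+bx_n$ with $|e|=1$, and put $m=\max_{S_h}|\zeta|$. Assume*
$$\zeta\ge-\varepsilon m\ \text{ on }S_h,\qquad |b|h\le\varepsilon m .$$
*Then for every $h'<h$,*
$$\zeta\ge-C_*\Big(\frac{mh'}h+\frac hm\Big)\quad\text{on }S_{h'}.$$

*Proof.* Put $Y=\zeta/m$ and
$$w=w_h+\Lambda h(Y^2-2Y)-9K\Lambda^2h^2/m^2 .$$
In coordinates where $Q_h$ is the squared norm, $|\nabla Y|\ge1$, because $\max_{\Sigma_h}|Y|=1$. Hence $\det D^2w\ge(1+\Lambda/c_2)\det D^2w_h$. By (2.4) and Lemma 2.2, we can fix $\Lambda=\Lambda(n,K)\ge1$ so that $\det D^2w>K$. Take $\varepsilon=1/(12\Lambda K^2)$.

On $S_h$ we have $-\varepsilon\le Y\le1$, so $Y^2-2Y\le3\max\{-Y,0\}$. Where $u=h$ on $\partial O_h$, this gives $w\le h/4+3\Lambda\varepsilon h\le u$. On $\Gamma\cap S_h$, by (2.1),
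$$3\Lambda h|Y|\le\frac{3\Lambda h}m|x|+3\Lambda\varepsilon|x_n|\le\frac{|x|^2}{4K}+\frac{9K\Lambda^2h^2}{m^2}+\frac u4 .$$
So $w\le u$ on all of $\partial O_h$. By (C),
$$u\ge w\ge-2\Lambda hY-9K\Lambda^2h^2/m^2\quad\text{on }\overline{O_h}\supset S_{h'}.$$
Solving for $\zeta$ gives the claim. ∎

### Proof of Theorem 4

Fix, in this order,
$$\tau=\frac{c_0\varepsilon}4,\qquad \sigma=\frac{c_0\varepsilon\tau}3,\qquad h_0=\min\{h(\sigma),\tfrac12\},\qquad L=\max\{h_0^{-1/2},\,C_*(3+\tau^{-1})\}.$$
A large $\Theta=\Theta(n,K)$ will be chosen in Step 1. Call $h\le h_0$ *good* if for every unit vector $e\in\mathbb R^{n-1}$ there is $\nu\in\mathbb R$ with
$$|e\cdot x'-\nu x_n|\le\Theta x_n^++L\sqrt h\quad\text{on }S_h. \tag{2.7}$$
The level $h_0$ is good, with $\nu=0$.

Let $h$ be good and put $M=\Theta d(h)$. We show that $h'=h^2/M^2$ is good. By (2.2) and Lemma 2.3,
$$-\sigma M\le\Theta x_n\le M\ \text{ on }S_h,\qquad \Theta h\le\sigma M .$$

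**Step 1: the size of $M$.** Apply (2.7) with $e=e_1,\dots,e_{n-1}$. Lemma 2.2 gives
$$ch^{n/2}\le|\Sigma_h|\le2^nd(h)(M+L\sqrt h)^{n-1}\le2^n\Theta^{-1}(M+L\sqrt h)^n .$$
Fix $\Theta$ so large that this forces $L\sqrt h\le\sigma M$. Since also $M\le C\Theta\sqrt h$, we get
$$c\,\Theta^{-2}\le h'/h\le1/4. \tag{2.8}$$

**Step 2: choice of a wedge.** Fix $e$. We claim that for a suitable $\nu$, both functions
$$\zeta_\pm=\Theta x_n\pm(e\cdot x'-\nu x_n)$$
satisfy the hypotheses of Lemma 2.4, with $\tau M\le m_\pm\le3M$, where $m_\pm=\max_{S_h}|\zeta_\pm|$.

*Case 1: some $\nu$ satisfies $|e\cdot x'-\nu x_n|\le\tau M$ on $S_h$.* Use this $\nu$. Then $M/2\le m_\pm\le2M$, and
$$\zeta_\pm\ge-(\sigma+\tau)M\ge-\varepsilon m_\pm\quad\text{on }S_h.$$
Evaluating at $c_0he_n$ gives $|\nu|h\le\tau M/c_0$. Hence $|\Theta\mp\nu|h\le(\sigma+\varepsilon/4)M\le\varepsilon m_\pm$.

*Case 2: there is no such $\nu$.* Use the $\nu$ from (2.7). Each function $\pm\zeta_\pm$ has the form $e\cdot x'-\tilde\nu x_n$, so $m_\pm>\tau M$. By (2.7), $m_\pm\le3M$, and
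$$\zeta_\pm\ge\Theta(x_n-x_n^+)-L\sqrt h\ge-2\sigma M\ge-\varepsilon m_\pm\quad\text{on }S_h.$$
Evaluating (2.7) at $c_0he_n$ gives $|\nu|h\le\Theta h+L\sqrt h/c_0$. Hence $|\Theta\mp\nu|h\le3\sigma M/c_0\le\varepsilon m_\pm$.

This proves the claim. As $\sqrt{h'}=h/M$, Lemma 2.4 yields
$$\zeta_\pm\ge-C_*(3+\tau^{-1})\sqrt{h'}\ge-L\sqrt{h'}\quad\text{on }S_{h'}.$$
This implies (2.7) at level $h'$, with the same $\Theta$ and $L$. So $h'$ is good.

**Step 3: the outer inclusion.** By iteration and (2.8), each $h\le h_0$ lies below a good level that is at most $Ch$. Use (2.7) at that level for $e_1,\dots,e_{n-1}$, together with $|x_n|\le C\sqrt h$. We obtain $\nu_h$ with $A_{\nu_h}S_h\subset B_{C\sqrt h}$. The lower bound on $|\Sigma_h|$ then gives $d(h)\ge c\sqrt h$.

If $h/2\le h'\le h$, evaluate both inclusions at a highest point of $S_{h'}$. This gives $|\nu_h-\nu_{h'}|\le C$. Similarly $|\nu_{h_0}|\le C$. The stated bounds on $\nu_h$ follow.

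**Step 4: the inner inclusion.** Let $X$ be a highest point of $S_h$. Let $x\in F$ satisfy $|A_{\nu_h}x|\le\kappa\sqrt h$, where $\kappa$ is small and $h$ is small depending on $\kappa$. The points $y=x+t(x-X)$, $0\le t\le C\kappa$, satisfy
$$|A_{\nu_h}y|\le C\kappa\sqrt h,\qquad |y|\le C\sqrt h\,|\log h| .$$
The last of these points has $y_n\le-\kappa\sqrt h$, so it lies in the outer ball. Hence one of them belongs to $\Gamma$. For that point $|y_n|\le Ch|\log h|^2$, and therefore $|y|\le C\kappa\sqrt h$. Thus $u(y)\le h$ if $\kappa$ is small. Since $x\in[y,X]$, convexity gives $u(x)\le h$. ∎

## 3. Linearization in $L^1$

Let
$$\mathcal Q=\{ax_n+\tfrac12|A_\mu x|^2:\ a\in\mathbb R,\ \mu\in\mathbb R^{n-1}\}.$$
These are exactly the quadratic polynomials that have Hessian determinant $1$ and equal $|x'|^2/2$ on $\{x_n=0\}$.

**Lemma 3.1.** *Assume (H2), and suppose*
$$B_1\cap\{x_n>\delta\}\subset\Omega_1\subset\{x_n\ge-\delta\}.$$
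*Suppose $v=u-|x|^2/2$ satisfies $|v|\le\delta$ on $F$. Put $E=\|v\|_{L^1(\Omega_1)}$ and $b=\max_\Gamma|v|$.*

*(a) If $\delta<1/128$ and $s>n/2$, then*
$$\sup_{\Omega_{1/2}}|v|\le C(n,K,s)\big(E+b+\|f-1\|_{L^s(\Omega_1)}\big).$$

*(b) There is $C_n$, depending only on $n$, with the following property. For each $\rho\in(0,\frac12)$ there are $\delta_\rho,C_\rho>0$, depending on $\rho,n,K$, such that if $\delta\le\delta_\rho$, then some $P\in\mathcal Q$ satisfies*
$$\|u-P\|_{L^1(\Omega_\rho)}\le C_n\rho^{n+3}E+C_\rho\big(b+\|f-1\|_{L^1(\Omega_1)}\big).$$

*Proof.* **Step 1: an almost subharmonic majorant of $|v|$.** The pointwise Hessian of $u$ has determinant $f$ almost everywhere, and the singular part of $D^2u$ is nonnegative. By the arithmetic–geometric mean inequality,
$$\Delta v\ge n(f^{1/n}-1)\ge-C|f-1|\quad\text{in }\mathcal D'(\Omega_1). \tag{3.1}$$

To control $-v$ we use the Legendre transform $u^*(y)=\max_{x\in F}(x\cdot y-u(x))$. Put
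$$v^*(y)=u^*(y)-\tfrac12|y|^2=\max_{x\in F}\big(-v(x)-\tfrac12|x-y|^2\big),\qquad W=\{y\in B_{7/8}:v^*(y)>b\}.$$
Clearly $v^*\ge-v$ on $F$. For $y\in W$, a maximizer $x$ satisfies $-v(x)>b$ and $|x-y|\le\sqrt{2\delta}$. Hence $x\in\Omega_1$ and $y\in\partial u(x)$.

It follows that $X=\nabla u^*$ pushes Lebesgue measure on $W$ forward to a measure with density $g\le f\mathbf 1_{\Omega_1}$. When the gradient of a convex function maps one density to another, the Jacobian equation holds almost everywhere [M, §4]. Here it reads $g(X)\det D^2u^*=1$ a.e. in $W$. As in (3.1),
$$\Delta v^*\ge n\big(f(X)^{-1/n}-1\big)\ge-C|f(X)-1|\quad\text{in }\mathcal D'(W).$$
Since $g\le K$, for every $s\ge1$ we also have
$$\int_W|f(X)-1|^s\le K\int_{\Omega_1}|f-1|^s,\qquad \int_Wv^*\le\int_W|v(X)|\le KE .$$

On $B_{7/8}$ define
$$V=(v-b)^+\mathbf 1_\Omega+(v^*-b)^+ .$$
Both summands are continuous and nonnegative.

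If a continuous function $z\ge0$ satisfies $\Delta z\ge-G$ in $\{z>0\}$, with $0\le G\in L^\infty$, then it does so everywhere. Indeed, add to $z$ a continuous function with Laplacian $G$. The sum satisfies the local sub-mean-value inequality both where $z>0$ and where $z=0$.

Applying this to each summand of $V$, we get a function $G\ge0$ such that, in $B_{7/8}$,
$$|v|\mathbf 1_\Omega\le b+V,\qquad \|V\|_{L^1}\le CE,\qquad \Delta V\ge-G,\qquad \|G\|_{L^s}\le C\|f-1\|_{L^s(\Omega_1)}. \tag{3.2}$$
Moreover $V=0$ where $x_n<-\delta-\sqrt{2\delta}$. Part (a) follows from the local maximum principle for the Laplacian.

**Step 2: compactness.** The constant $C_n$ is specified in Step 4. Suppose (b) fails for some $\rho$. Then there are counterexamples $u_j$, on sets $\Omega^j$, with $\delta_j\to0$ and $C_\rho=j$. Testing with $P=|x|^2/2$ shows that $E_j>0$ and
$$b_j+\|f_j-1\|_{L^1}=o(E_j).$$

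Suppose $z_j$ and $G_j$ are bounded in $L^1$ and $\Delta z_j\ge-G_j$. Then the $\Delta z_j$ are locally bounded as measures, so $(z_j)$ is precompact in $L^1_{\rm loc}$. Put $w_j=v_j\mathbf 1_{\Omega^j}/E_j$. By (3.1) and (3.2), along a subsequence,
$$w_j\to w\ \text{ in }L^1_{\rm loc}(B_1^+),\qquad V_j/E_j\to V_\infty\ \text{ in }L^1_{\rm loc}(B_{7/8}).$$
Here $\|w\|_{L^1}\le1$, and $V_\infty\ge0$ is subharmonic and vanishes in $\{x_n<0\}$. Extend $w$ by zero to $\{x_n<0\}$. The domination in (3.2) gives $w_j\to w$ in $L^1(B_{3/4})$, and $|w|\le V_\infty$.

Take the upper semicontinuous representative of $V_\infty$. At a point $z\in\{x_n=0\}$,
$$V_\infty(z)\le\tfrac12\lim_{r\to0}\sup_{B_r(z)}V_\infty=\tfrac12V_\infty(z).$$
So $V_\infty$, and hence $w$, tends to zero at each point of $B_{3/4}\cap\{x_n=0\}$.

**Step 3: $w$ is harmonic in $B_1^+$.** For $0\le\chi\in C_c^\infty(B_1^+)$ and large $j$,
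$$\int\chi|\nabla v_j|^2=\frac12\int v_j^2\Delta\chi-\int\chi v_j\,d(\Delta v_j)\le C_\chi\delta_jE_j=o(E_j). \tag{3.3}$$

Let $\phi\in C_c^\infty(B_1^+)$, and choose an open set $O$ with $\operatorname{supp}\phi\subset O\Subset B_1^+$. For large $j$, $\partial u_j(O)$ contains $\operatorname{supp}\phi$. The equation then gives
$$\int_O\phi(x+\nabla v_j)\,f_j\,dx=\int\phi\,dy .$$
By Taylor's formula and (3.3),
$$\Big|\int\nabla\phi\cdot\nabla v_j\Big|\le C_\phi\Big(\|f_j-1\|_{L^1}+\int_O|\nabla v_j|^2\Big)=o(E_j).$$
Therefore $\int w\,\Delta\phi=0$.

**Step 4: conclusion.** The odd reflection of $w|_{B_{3/4}^+}$ is harmonic in $B_{3/4}$. Its second-order Taylor polynomial at $0$ has the form $Z=ax_n-(\mu\cdot x')x_n$. We choose $C_n$ so that interior estimates give $\|w-Z\|_{L^1(B_\rho^+)}\le\frac12C_n\rho^{n+3}$. The polynomials
$$P_j=E_jax_n+\tfrac12|A_{E_j\mu}x|^2=\tfrac12|x|^2+E_jZ+O(E_j^2)$$
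belong to $\mathcal Q$, and $E_j\to0$. They satisfy the inequality in (b) for large $j$, a contradiction. ∎

## 4. Proof of Theorem 2

The functions $r^{n/s}\omega_s$ and $r^2\omega_\partial$ are nondecreasing. So each of these moduli satisfies
$$\omega(r)\le C\int_r^{2r}\omega(t)\frac{dt}t\qquad(r\le\tfrac12). \tag{4.1}$$
In particular $\omega_\partial(r)\to0$, and (H3) gives $K^{-1}|x'|^2\le p\le K|x'|^2$. After a controlled linear change of $x'$, a scaling of $x_n$ and a dilation, we may assume
$$p=|x'|^2/2,\qquad f_0=1 .$$
This changes $K$ and the moduli only by controlled factors.

### Rescalings

For small $r$, with $\nu_h$ from Theorem 4, put
$$\nu(r)=\nu_{r^2},\qquad N=N(r)=1+|\nu(r)|\le C|\log r|,\qquad T_r=rA_{\nu(r)}^{-1},$$
$$u_r=r^{-2}u\circ T_r,\qquad f_r=f\circ T_r,\qquad \Omega^r=T_r^{-1}\Omega .$$
Then $\det D^2u_r=f_r$, and the rescaling preserves $\mathcal Q$.

Fix $R\ge1$, and let $r\le r(R)$ be small. We have $T_rB_R\subset B_{RNr}$, and Theorem 4 gives $0\le u_r\le C_R$ on $\overline{\Omega^r}\cap B_R$. If $x\in B_R$ and $|x_n|>KR^2N^2r$, then $T_rx$ lies in the inner or the outer ball. Hence
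$$B_R\cap\{x_n>r^\gamma\}\subset\Omega^r\cap B_R\subset\{x_n\ge-r^\gamma\}. \tag{4.2}$$
For the same reason, $|T_rx/r-x|\le KR^2N^3r$ on $\partial\Omega^r\cap B_R$. Consequently the error
$$e_R(r)=r^\gamma+\|f_r-1\|_{L^1(\Omega^r\cap B_R)}+\sup_{\partial\Omega^r\cap B_R}\big|u_r-\tfrac12|x'|^2\big|$$
satisfies, by Hölder's inequality,
$$e_R(r)\le C_R\big(r^\gamma+N^{n/q}\omega_q(RNr)+\omega_\partial(2Rr)\big). \tag{4.3}$$
This also holds with $q$ replaced by $1$.

Define the excess
$$E(r)=\min_{P\in\mathcal Q}\|u_r-P\|_{L^1(\Omega^r\cap B_1)},$$
and let $\tilde P_r$ be a minimizer. The set $\Omega^r\cap B_1$ contains a fixed ball, and $u_r$ is bounded on it. So $E(r)$ and the coefficients of $\tilde P_r$ are bounded by $C(n,K)$.

**Lemma 4.1.** *For each $\delta>0$ there are $R\ge1$ and $\delta'>0$, depending only on $\delta,n,K,\gamma$, such that if $r\le r(R)$ and $e_R(r)\le\delta'$, then $|u_r-\tilde P_r|\le\delta$ on $\overline{\Omega^r}\cap\overline B_1$.*

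*Proof.* Otherwise there are rescalings $u_j$ on sets $\Omega^j$, possibly of different solutions, that violate the conclusion with $R=j$ and $\delta'=1/j$. A subsequence converges locally uniformly in $\{x_n>0\}$ to a convex $U$ with $\det D^2U=1$. We claim that
$$u_j(x_j)\to|z|^2/2\quad\text{whenever }\ \overline{\Omega^j}\ni x_j\to z\in\{x_n=0\}. \tag{4.4}$$

The upper bound follows from convexity on the vertical segment through $x_j$ that runs from a boundary point up to height $1$.

For the lower bound let $\ell(x)=z\cdot x-|z|^2/2$. By Theorem 4, for fixed $H\ge2$ and large $j$, we have $\{u_j\le H\}\subset B_{R'}$ with $R'=C\sqrt H\log H$. Fix $H$ so large that $|z|<R'$ and $\ell\le H/2$ on $B_{R'}$. Put
$$w=\ell+a|x'-z'|^2+\Lambda(x_n^2-R'x_n).$$
Choose $a\in(0,\frac12)$ so that $a|x'-z'|^2\le H/2$ on $B_{R'}$, and then $\Lambda$ so that $\det D^2w>K$. In $B_{R'}$ we have $w\le u_j+o(1)$ on $\partial\Omega^j$, and also wherever $u_j\ge H$. By (C), the same holds on $\overline{\Omega^j}\cap B_{R'}$. This proves (4.4).

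Thus $U$ is continuous up to $\{x_n=0\}$, where it equals $|x'|^2/2$. Pass to the limit in Theorem 4. For each $H\ge2$ there is $\mu$ with $|\mu|\le C\log H$ such that the function $U_H(x)=H^{-1}U(\sqrt HA_\mu^{-1}x)$ satisfies
$$B_c^+\subset\{x_n>0,\ U_H<1\}\subset B_C^+ .$$
Theorem A applies to $U_H$. Scaling back,
$$|D^3U|\le CH^{-1/2}(\log H)^3\quad\text{in }B^+_{c\sqrt H/\log H}.$$
Letting $H\to\infty$ shows that $U\in\mathcal Q$.

By (4.4), $u_j-U\to0$ uniformly on $\overline{\Omega^j}\cap\overline B_1$. So the excesses tend to zero and the minimizers tend to $U$. This is a contradiction. ∎

The next lemma holds at all small scales, with no smallness assumption on the error or the excess.

**Lemma 4.2.** *There are $\theta\in(0,\frac12)$, $R\ge1$ and $r_0>0$, depending only on $n,K,\gamma$, such that for $r\le r_0$, $s>n/2$ and $e=e_R$,*
$$E(\theta r)\le\tfrac12\theta^\gamma E(r)+Ce(r),\qquad \theta N(\theta r)\le\tfrac12N(r), \tag{4.5}$$
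$$\sup_{\Omega^r\cap B_c}|u_r-\tilde P_r|\le C\big(E(r)+e(r)+\|f_r-1\|_{L^s(\Omega^r\cap B_1)}\big). \tag{4.6}$$

*Proof.* We choose $\theta$ first, then a small $\delta$, then $R$ and $\delta'\le\delta$ from Lemma 4.1.

Theorem 4 gives $|\nu(\theta r)-\nu(r)|\le C|\log\theta|$. For small $\theta$ this implies the second inequality in (4.5). It also gives
$$T_r^{-1}T_{\theta r}B_1\subset B_\rho,\qquad \rho=C\theta|\log\theta| .$$

If $e(r)>\delta'$, the remaining inequalities hold because their left sides are bounded. So assume $e(r)\le\delta'$. Write $\tilde P_r=ax_n+\frac12|A_\mu x|^2$, with $|a|,|\mu|\le C$. Fix $\kappa=\kappa(n,K)$ with $\kappa A_\mu^{-1}\overline B_1\subset B_1$. By (4.2) and Lemma 4.1, if $\delta$ is small depending on $\theta$, then Lemma 3.1 applies to
$$\hat u(x)=\kappa^{-2}(u_r-ax_n)(\kappa A_\mu^{-1}x).$$
For $\hat u$ we have $E\le CE(r)$ and $b+\|f-1\|_{L^1}\le Ce(r)$. Here we used $|ax_n|\le Cr^\gamma$ on the boundary.

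Part (a) gives (4.6). Part (b), at radius $C\rho$, gives $P\in\mathcal Q$ with
$$\|u_r-P\|_{L^1(\Omega^r\cap B_\rho)}\le C\rho^{n+3}E(r)+C_\theta e(r),$$
where $C=C(n,K)$. Rescaling by $\theta$,
$$E(\theta r)\le C\theta|\log\theta|^{n+3}E(r)+C_\theta e(r).$$
It suffices to take $\theta$ with $C\theta|\log\theta|^{n+3}\le\frac12\theta^\gamma$. ∎

### The shears are bounded

Let $r_k=\theta^kr_0$, and write $E_k,e_k,N_k$ for the values at $r_k$. In the original variables, $\tilde P_{r_k}$ becomes
$$P_k=a_kx_n+\tfrac12|A_{\mu_k}x|^2,\qquad |a_k|\le Cr_k,\qquad |\mu_k-\nu(r_k)|\le C .$$
Compare $P_k$ and $P_{k+1}$ in the variables of $u_{r_k}$. Their difference has $L^1$ norm at most $E_k+E_{k+1}$ on a ball of fixed radius inside $B_1$. The coefficients of $x_n$ and $x_ix_n$, $i<n$, give
$$r_k^{-1}|a_{k+1}-a_k|+|\mu_{k+1}-\mu_k|\le C(E_k+E_{k+1}). \tag{4.7}$$

Put $t_k=RN_kr_k$. By (4.5), $t_{k+1}\le t_k/2$. Decreasing $r_0$, we may assume $4t_k\le\sqrt{r_k}$, so that $N_k\le C|\log t_k|$. Set
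$$\eta_k=|\log t_k|^{\frac nq-1}\omega_q(t_k).$$
By (4.1) and (1.2), $\sum_k\big(\eta_k+\omega_\partial(2Rr_k)\big)\le CI$. By (4.3),
$$e_k\le C\big(r_k^\gamma+\omega_\partial(2Rr_k)+\eta_kN_k\big).$$
Summing (4.7) and then (4.5), we find
$$N_{m+1}\le C+C\sum_{k\le m+1}E_k\le C+C\sum_{k\le m}e_k\le C+C\sum_{k\le m}\eta_kN_k .$$
The discrete Gronwall inequality gives $N_k\le C$ for all $k$.

### Conclusion

Now $t_k$ is comparable to $r_k$. By (4.3) with exponent $1$,
$$e_k\le C(r_k^\gamma+o_k),\qquad o_k=\omega_1(t_k)+\omega_\partial(2Rr_k).$$
Iterating (4.5), and using the factor $\frac12$ to sum the terms $r_j^\gamma$, gives
$$E_k\le Cr_k^\gamma+C\sum_{j<k}(r_k/r_j)^\gamma o_j .$$
Hence, by (4.1),
$$\sum_{k\ge m}(E_k+e_k)\le Cr_m^\gamma+C\sum_j\min\{1,(r_m/r_j)^\gamma\}\,o_j\le C\Psi_1(r_m). \tag{4.8}$$

By (4.7), $\mu_k$ converges to some $\mu$ with $|\mu|\le C$. Since $a_k\to0$, we also get
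$$r_m^{-1}|a_m|+|\mu_m-\mu|\le C\Psi_1(r_m).$$
Put $P=\frac12|A_\mu x|^2$.

Given a small $r$, choose $r_m$ comparable to $r$ with $B_r\subset T_{r_m}B_c$, where $c$ is as in (4.6). Then $|P-P_m|\le Cr^2\Psi_1(r)$ in $B_r$. The first estimate in (1.3) follows from (4.8). By (4.6),
$$r^{-2}\sup_{\Omega_r}|u-P|\le C\big(\Psi_1(r)+\omega_s(t_m)\big)\le C\Psi_s(r).$$
Taking $s=n$ in the middle expression and using $\omega_n\le C\omega_1^{1/n}$ gives the bound $C\Psi_1(r)^{1/n}$.

For $r\ge c$, (1.3) is trivial. Finally, $\omega_1\le C\omega_q$, so $\Psi_1(r)\to0$ by (1.2) and dominated convergence. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Proof of Theorem 3

A solution is itself a subsolution. Uniqueness follows from the linear maximum principle. For existence we use the following results.

* [GS, G]: Let the bounded domain and the data be smooth, with $f>0$. If there is a smooth, locally strictly convex, strict subsolution with the given boundary values, then (1.1) has a smooth locally convex solution lying above it.
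* [C1]: Suppose $\det D^2u$ is bounded between positive constants in a ball. The set where $u$ equals a supporting affine function is either a single point or has no extreme point in the ball.
* [C2]: A strictly convex solution with $0<f\in C^\alpha$ is locally $C^{2,\alpha}$, with uniform estimates inside normalized sections.

**Step 1: a weak solution that is convex across the boundary.** Extend $\underline u$ to a $C^2$ function with positive definite Hessian on a neighbourhood $\mathcal N$ of $\overline\Omega$. Exhaust $\Omega$ by smooth domains $D_j$. Shrinking $\mathcal N$ if necessary, choose smooth $\underline u_j\to\underline u$ in $C^2(\overline{\mathcal N})$. Choose also smooth $f_j\to f$ uniformly, with $0<f_j<\det D^2\underline u_j$ on $\overline\Omega$.

Let $u_j\ge\underline u_j$ solve $\det D^2u_j=f_j$ in $D_j$, with $u_j=\underline u_j$ on $\partial D_j$. Extend $u_j$ by $\underline u_j$ to $\mathcal N$. The extension is continuous and has a local supporting plane at every point, so it is locally convex. It is uniformly bounded, by the maximum principle.

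A subsequence converges locally uniformly to a locally convex $u$ on $\mathcal N$. This limit satisfies $u\ge\underline u$, with equality outside $\Omega$, and $\det D^2u=f$ in $\Omega$.

**Step 2: quadratic separation.** Fix $y\in\partial\Omega$. Use orthonormal coordinates in which $y=0$ and, locally, $\Omega=\{x_n>g(x')\}$ with $g(0)=0$ and $\nabla g(0)=0$.

Let $m(y)\ge0$ be the inner normal derivative of $u-\underline u$ at $y$. It is bounded. It is also upper semicontinuous in $y$, since the one-sided derivative of a convex function is an infimum of difference quotients.

Every subgradient of $u$ at $0$ has tangential part $\nabla_{x'}\underline u(0)$, because $u=\underline u$ on $\partial\Omega$. The largest normal component of a subgradient is the inner normal derivative of $u$. Hence
$$\ell_y(x)=\underline u(0)+\nabla\underline u(0)\cdot x+m(y)x_n$$
supports $u$ in a ball of fixed radius, and $(u-\ell_y)(te_n)=o(t)$.

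The function $\psi(x')=(u-\ell_y)(x',g(x'))$ is nonnegative and vanishes at $0$. It is bounded in $C^{2,\alpha}$ uniformly in $y$. Its Hessian at $0$ is
$$H_y=D^2_{x'}\underline u(0)-m(y)D^2g(0)\ge0 .$$

We show that $H_y>0$, adapting the volume argument of [S, Proposition 3.2]. Suppose $H_ye_1=0$. Then $g_{11}(0)>0$, so $\psi$ is pointwise $C^3$ at $0$. Since $\psi\ge0$, it follows that $\psi(te_1)=o(|t|^3)$.

Fix $\epsilon\in(0,1)$, let $t>0$ be small, and put $h=\epsilon t^3$. Let $T$ be the simplex whose vertices are the boundary points above
$$0,\quad \pm te_1,\quad \sqrt h\,e_i\quad(2\le i\le n-1).$$
With constants independent of $\epsilon$, we have $0\le u-\ell_y\le Ch$ on $T$, and
$$|T|=\frac1{n!}h^{(n-2)/2}\,t\,\big(g(te_1)+g(-te_1)\big)\ge c\,\epsilon^{-1}h^{n/2}.$$
Let $X$ be the vertex above $te_1$. On $Q=\kappa X+\kappa^2T\subset T$ we have $x_n\ge(c\kappa-C\kappa^2)t^2$ and $|x|^2\le C\kappa^2t^2$. So for a small $\kappa$ independent of $\epsilon$, $Q$ lies in an interior tangent ball. Then (V) gives $|T|\le Ch^{n/2}$. This is a contradiction for small $\epsilon$.

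Thus $H_y>0$. It follows that $D^2_{x'}\underline u(0)-mD^2g(0)>0$ for all $m\in[0,m(y)+\epsilon']$, for some $\epsilon'>0$. By upper semicontinuity of $m$, $H_z$ is uniformly positive definite for $z$ near $y$. By compactness, this holds uniformly on $\partial\Omega$.

After a fixed dilation, $u-\ell_y$ therefore satisfies the hypotheses of Theorem 1, uniformly in $y$. We obtain quadratic polynomials $P_y$, with Hessian eigenvalues in $[c,C]$, such that
$$\det D^2P_y=f(y),\qquad |u(x)-P_y(x)|\le C|x-y|^{2+\alpha}\quad\text{for }x\in\Omega\cap B_c(y). \tag{5.1}$$

**Step 3: regularity near the boundary.** Comparing two expansions (5.1) on an interior ball of radius comparable to $|y-z|$ gives
$$|D^2P_y-D^2P_z|\le C|y-z|^\alpha .$$

Let $x\in\Omega$ be at a small distance $d$ from $\partial\Omega$, and let $y$ be a nearest boundary point. Rescale $B_d(x)$ to $B_1$, dividing functions by $d^2$. The rescaled functions $\tilde u$ and $\tilde P_y$ differ by at most $Cd^\alpha$. So $\tilde u$ has a compactly contained section that contains a fixed ball about $0$. By [C1, C2], $\|D^2\tilde u\|_{C^\alpha(B_c)}\le C$.

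The difference $\tilde u-\tilde P_y$ then solves a uniformly elliptic linear equation with $C^\alpha$ coefficients. Its right side has $C^\alpha$ norm at most $Cd^\alpha$. Schauder estimates give
$$|D^2u(x)-D^2P_y|\le Cd^\alpha,\qquad [D^2u]_{C^\alpha(B_{cd}(x))}\le C .$$
For two points whose separation is small compared with their distance to $\partial\Omega$, use the second bound. For other pairs, use the first bound at both points and the Hölder continuity of $D^2P_y$. Hence $u$ is $C^{2,\alpha}$ up to the boundary in a collar of $\partial\Omega$, and $D^2u>0$ there.

**Step 4: the interior.** For an affine $\ell$, let $Z$ be the set of points of $\Omega$ at which $\ell$ locally supports $u$. Let $Z'$ be the set of non-isolated points of $Z$. It is closed in $\Omega$ and misses the collar, so it is compact.

Suppose $Z'$ is nonempty, and let $x\in Z'$ have maximal norm. In a small ball about $x$, the set $\{u=\ell\}$ is convex, has more than one point, and lies in $Z'$. So $x$ is an extreme point of it, contradicting [C1].

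Thus $u$ is locally strictly convex, and [C2] gives $u\in C^{2,\alpha}_{\rm loc}(\Omega)$. With Step 3, $u\in C^{2,\alpha}(\overline\Omega)$. ∎

## 6. Sharpness

**Example 1: the inner ball is needed.** Let $n=2$, $0<\beta<1$ and $m=2/(1+\beta)\in(1,2)$. Take the convex $C^{1,\beta}$ domain $\Omega=\{x_2>|x_1|^{1+\beta}\}$. Let $G(\xi)$ be the even analytic solution near $0$ of
$$(m-1)\big(mG+(2-m)\xi G'\big)G''=1+(G')^2,\qquad G(0)=1,\quad G'(0)=0 .$$
Put $u=x_2^mG(\xi)$ with $\xi=x_1x_2^{1-m}$. In $\Omega$ we have $|\xi|\le x_2^{1-m/2}$, so $u$ is defined near the origin.

Direct differentiation gives $\det D^2u=1$ and $u_{11}>0$. On $\partial\Omega$ we have $|\xi|=|x_1|^\beta$, so $u=x_1^2+O(|x_1|^{2+2\beta})$. After a dilation, every hypothesis of Theorem 1 holds, with $\alpha=\beta$, except the inner ball condition. But $u(0,t)=t^m$ is not $O(t^2)$. Adding $\frac12|x''|^2$ in further tangential variables $x''$ gives an example in every dimension.

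**Example 2: the threshold $n/2$.** Let $1\le s<n/2$ and $\Omega=\{x_n>0\}$. Put $r_k=4^{-k}$ and $\rho_k=\frac14r_k^{1+s\alpha/n}$. Take $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\phi(0)=1$. For small $\epsilon>0$, the function
$$u=\tfrac12|x|^2+\epsilon\sum_{k\ge1}\rho_k^2\,\phi\big((x-r_ke_n)/\rho_k\big)$$
satisfies (H1)–(H3), with $\omega_\partial=0$ and $\omega_s(r)\le Cr^\alpha$. At $r_ke_n$, the difference $u-\frac12|x|^2$ is comparable to $r_k^{2+2s\alpha/n}$. So $u\notin C^{2,\alpha}(0)$.

**Example 3: the logarithm in (1.2).** Let $n=2$ and $\Omega=\{x_2>0\}$. Write $z=\xi+it=\rho e^{i\vartheta}$ with $0\le\vartheta\le\pi$. Choose a smooth $\chi(\vartheta)$ equal to $\vartheta$ on $[0,\pi/4]$ and to $\vartheta-\pi$ on $[3\pi/4,\pi]$. Put
$$\psi=2\xi t\log\rho+\chi(\vartheta)(\xi^2-t^2),\qquad \Phi=\tfrac12(\xi^2-t^2)+\epsilon\psi .$$
Then $\psi(\xi,0)=0$, and $\psi_{\xi\xi}$ and $\psi_{tt}$ are bounded. On each component of $\{|\xi|>t\}$, $\psi$ differs from $\operatorname{Im}(z^2\log z)$ by a multiple of $\operatorname{Re}z^2$. So $\psi$ is harmonic there.

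For small $\epsilon>0$, $\Phi$ is uniformly convex in $\xi$ and concave in $t$. Its partial Legendre transform
$$u(x_1,x_2)=\max_\xi\big(\xi x_1-\Phi(\xi,x_2)\big)$$
is convex and nonnegative. It satisfies $u(x_1,0)=x_1^2/2$ and
$$f=\det D^2u=-\Phi_{tt}/\Phi_{\xi\xi}\in[\tfrac12,2].$$
Since $\Phi_\xi(0,t)=2\epsilon t\log t+O(t)$, the value $u(0,t)$ is comparable to $t^2|\log t|^2$ for small $t$. Thus (H1)–(H3) hold and $\omega_\partial=0$, but $u$ is not $O(|x|^2)$.

On the other hand, $f\ne1$ only where $|\xi|\le t$. There $x_1=\Phi_\xi=2\epsilon x_2\log x_2+O(x_2)$. This set has area at most $Cr^2|\log r|^{-2}$ in $B_r$, for small $r$. Therefore
$$\omega_q(r)\le C|\log r|^{-2/q}.$$
So for each $q\in[1,2]$, Theorem 2 fails if the exponent $\frac2q-1$ in (1.2) is replaced by a smaller number. In particular, a plain Dini condition in the $L^q$ mean does not suffice when $q<n=2$.
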